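\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
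\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frat}{Frat}
\DeclareMathOperator{\Cl}{Cl}

\title{Approximate $p$-rationality and embedding problems with bounded ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R32, 11R34, 12F12, 20E06}
\keywords{Pro-$p$ extensions with restricted ramification and splitting, $p$-rational fields, minimal ramification, embedding problems, Frattini covers}

\begin{document}

\begin{abstract}
Let $K$ be a number field with $r_2$ complex places, and let $p$ be a prime such that no $p$-adic completion of $K$ contains $\zeta_p$. We show that every finite $p$-group with at most $r_2+1$ generators is a Galois group over $K$ with a number of ramified primes bounded in terms of $K$ alone. This follows from a version, modulo high powers, of the coproduct theorem of Wingberg and Movahhedi that requires no $p$-rationality. We also solve embedding problems whose kernel is a $p$-group with a number of new ramified primes independent of the kernel, under an inequality on first cohomology groups. For example, for fixed $n$ and odd $p$, all the $p$-Frattini covers of $S_n$ are Galois groups over $\Q$ with a bounded number of ramified primes.
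\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Context}
The inverse Galois problem for $p$-groups has long been solved, but its quantitative form has not:

\smallskip
\begin{center}
\textit{How many primes must ramify in an extension with a given Galois group?}
\end{center}
\smallskip

Boston and Markin~\cite{BM} conjecture that, over $\Q$, a $p$-group with $d$ generators needs only $d$ of them. Kisilevsky and Sonn~\cite{KS} proved this for semiabelian groups. For general $p$-groups, the method of Scholz and Reichardt adds new primes at each step of a central series. The resulting bounds of Geyer--Jarden~\cite{GJ} and of Plans~\cite{Plans} therefore grow with the group, even when $d=2$. The situation is the same for embedding problems. Refining a theorem of Neukirch~\cite{Neukirch}, Jarden and Ramiharimanana~\cite{JR} bound the number of new ramified primes by the number of prime factors of the order of the kernel, counted with multiplicity.

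\smallskip

Uniform bounds are available over $p$-rational fields. A number field $K$ with $r_2$ complex places is $p$-rational if the Galois group $G_{S_p}$ of its maximal pro-$p$ extension unramified outside $p$ is free. Its rank is then $r_2+1$, so every $p$-group with $r_2+1$ generators occurs with no tame ramification at all. Wingberg~\cite{Wingberg} and Movahhedi~\cite{Movahhedi} showed that allowing ramification at well-chosen tame primes turns this free group into a coproduct of local Galois groups. Hamza, Lim and Maire~\cite{HLM} extended this decomposition to extensions with splitting conditions. They deduced the strong Massey vanishing property for these groups, and built large unipotent extensions with few ramified primes. Freeness is also used to solve embedding problems, for instance in~\cite{LM}.

All these results assume that a certain Galois group is free, which may be false and is hard to verify as $p$ varies. Gras~\cite[Conjecture 8.11]{Gras} conjectures that a given field is $p$-rational for all large $p$. This is a problem of Wieferich type, and to our knowledge it is open for every field with infinitely many units. Even the existence of infinitely many non-Wieferich primes to base $2$ is very recent~\cite{Bachmann}.

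\subsection*{Results}
We show that, as far as finite quotients are concerned, the failure of freeness can be repaired with a fixed number of tame primes.

Let $K$ be a number field of signature $(r_1,r_2)$. Let $S$ be a subset of the set $S_p$ of $p$-adic primes, and let $T$ be a finite set of finite primes disjoint from $S$. For a finite set $\Sigma$ disjoint from $T$, write $G^T_\Sigma$ for the Galois group of the maximal pro-$p$ extension of $K$ that is unramified outside $\Sigma$ and in which $T$ splits completely. Real places are required to stay real. Put
$$\delta_S=\sum_{\p\in S}[K_\p:\Q_p],\qquad r_S^T=\delta_S-(r_1+r_2-1+|T|),\qquad t_S^T=d_pG_S^T-r_S^T .$$
By class field theory $t_S^T\geq0$, with equality exactly when the abelianization of $G_S^T$ is $\Z_p^{r_S^T}$. This equality is the hypothesis of the first main theorem of~\cite{HLM}.

A prime $\q$ is \emph{$k$-tame} if its norm is $1$ modulo $p^k$, and \emph{tame} if it is $1$-tame. We write $\G_\q$ for the Galois group of the maximal pro-$p$ extension of $K_\q$, and $\varphi_\q\in\G_\q$ for a lift of the Frobenius. The free pro-$p$ group of rank $n$ is $F_n$.

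\begin{theoremA}\label{theoA}
Put $r=r_S^T$ and $t=t_S^T$. Suppose that $r\geq2$ and that one of the following holds:
\begin{enumerate}
\item[$(a)$] $\zeta_p\notin K_\p$ for all $\p\in S$;
\item[$(b)$] $\zeta_p\in K$, $S=\{\p\}$, and only one prime of $K(\mu_{p^\infty})$ lies above $\p$.
\end{enumerate}
Then for every $k\geq1$ there is a set $N$ of exactly $t$ primes, all $k$-tame, with the following property. For each $0\leq s\leq r$ there are a set $M$ of $s$ tame primes and an isomorphism
$$G^T_{S\cup N\cup M}\big/\ncl{\varphi_\q,\ \q\in N}\ \simeq\ \Big(F_{r-s}\amalg\coprod_{\q\in M}\G_\q\Big)\Big/\ncl{u_1^{p^k},\dots,u_t^{p^k}}$$
for some elements $u_1,\dots,u_t$ of the coproduct. In particular, every finite $p$-group with at most $r$ generators and exponent dividing $p^k$ is a quotient of $G^T_{S\cup N}$.
\end{theoremA}

For $t=0$ this is the decomposition of \cite{Wingberg,Movahhedi,HLM}. The point is that $t$ does not depend on $k$.

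\begin{corollaryA}\label{coroB}
Let $K$ be any number field, and let $p$ be a prime such that no $p$-adic completion of $K$ contains $\zeta_p$, for instance an odd prime unramified in $K$. Every finite $p$-group with at most $r_2+1$ generators is the Galois group of an extension of $K$ that is unramified outside $S_p$ and at most $r_1+r_2-1+d_p\Cl_K$ other primes.
\end{corollaryA}

The total number of ramified primes is thus bounded independently of both the group and $p$, without the conjectures of Gras and Leopoldt. In general $N$ can be neither omitted nor chosen independently of $k$: see Example~\ref{ex37}.

\smallskip

Our main result concerns embedding problems over an arbitrary Galois extension $L/K$, whose group need not be solvable or of order prime to $p$. For a real place $v$ of $K$, let $c_v\in\Gal(L/K)$ be a complex conjugation above $v$.

\begin{theoremA}\label{theoC}
Let $L/K$ be a finite Galois extension with group $\Gamma$. Let $p$ be a prime such that:
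\begin{enumerate}
\item[$(i)$] no $p$-adic completion of $L$ contains $\zeta_p$;
\item[$(ii)$] the ramification indices in $L/K$ of the primes outside $S_p$ are prime to $p$;
\item[$(iii)$] $d_p\Gamma\leq r_2$.
\end{enumerate}
Then there is an integer $t\leq[L:\Q]+d_p\Cl_L$ with the following property. Let $G\to\Gamma$ be a surjection of finite groups whose kernel $P$ is a $p$-group, and suppose that
\begin{equation}\label{star}\tag{$*$}
\dim H^1(G,A)\ \leq\ \dim A^\Gamma+r_2\dim A+\sum_{v\ \mathrm{real}}\dim A^{c_v=-1}
\end{equation}
for every simple $\F_p[\Gamma]$-module $A$. Then $G\to\Gamma$ is realized by a Galois extension $L'/K$ containing $L$, such that $L'/L$ is unramified outside the primes above $S_p\cup N$. Here $N$ is a set of $2t$ primes of $K$ which depends on $G$ only through the exponent of $P$.

Condition \eqref{star} holds as soon as $G$ is generated by $r_2+1$ elements together with one lift, of order at most $2$, of each $c_v$.
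\end{theoremA}

Theorem~\ref{theo_main} is a more general version. It allows prescribed local solutions at finitely many primes, at which $(i)$ and $(ii)$ may fail.

Recall that $G\to\Gamma$ is a \emph{$p$-Frattini cover} if its kernel is a $p$-group contained in $\Frat(G)$. Such covers are arbitrarily large when $p$ divides $|\Gamma|$. If moreover $\Gamma$ has no quotient of order $p$, Fried's conjecture on modular towers~\cite{Fried} predicts that they cannot all be realized regularly over $\Q$ with a bounded number of branch points. Ramified primes behave differently.

\begin{corollaryA}\label{coroD}
Let $n\geq2$ and let $p$ be odd. There is a constant $C(n,p)$ such that every finite $p$-Frattini cover of the symmetric group $S_n$ is the Galois group of an extension of $\Q$ with at most $C(n,p)$ ramified primes.
\end{corollaryA}

These results do not prove the Boston--Markin conjecture. Our constants need not be the minimal ones, and we obtain no bound valid for all $p$-groups with $r_2+2$ generators.

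\smallskip

The proofs annihilate a dual Selmer group by means of auxiliary primes, as in Ramakrishna's lifting method~\cite{Ramakrishna}. At these primes we kill the Frobenius in place of the inertia. This is a form of Scholz's condition, and it is the transverse condition of Mazur and Rubin~\cite{MR}. It lifts through every kernel of exponent dividing $p^k$, and it does not change the Euler characteristic. One set of primes therefore serves for all the steps of a chief series at once.

For Theorem~\ref{theoC} we use primes that split in $L$; compare the trivial primes of~\cite{HR}. The effect of such a prime depends on the value, at its own Frobenius, of the classes ramified at it, and the Chebotarev theorem does not control this value. We prepare one partner prime for each possible value, and keep only the partner that turns out to be needed. This is a variant of the two-prime argument of Khare, Larsen and Ramakrishna~\cite{KLR}.

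\smallskip

Section~\ref{sec_groups} contains three lemmas on groups. Section~\ref{sec_arith} contains the arithmetic and the proofs of the results above.

\subsection*{Notations}
Throughout, $p$ is a prime number.

$\bullet$ Dimensions and ranks of linear maps are taken over $\F_p$. We put $h^i(G,A)=\dim H^i(G,A)$ and $d_pG=h^1(G,\F_p)$.

$\bullet$ Homomorphisms and cocycles are continuous. We write $\ncl{X}$ for the closed normal subgroup generated by $X$, $\Frat(G)$ for the Frattini subgroup, and $\amalg$ for the coproduct of pro-$p$ groups.

$\bullet$ The absolute Galois group of a field $K$ is $\Gal_K$, and $H^i(K,A)=H^i(\Gal_K,A)$. We put $A^*=\Hom(A,\mu_p)$.

\section{Group theory}\label{sec_groups}

\subsection{Surjective liftings}
Let $A$ be a finite abelian normal subgroup of a profinite group $G$, and let $\bar\rho\colon H\to G/A$ be a homomorphism. The obstruction to lifting $\bar\rho$ to $G$ lies in $H^2(H,A)$. If $\rho$ is one lift, then $z\mapsto z\rho$ is a bijection from the group of cocycles $Z^1(H,A)$ to the set of all lifts. The next lemma is a counting argument in the style of Gasch\"utz.

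\begin{lemm}\label{lemm_surj}
Let $G$ be finite, and let $A$ be a minimal normal subgroup of $G$ which is a $p$-group. Let $\rho\colon H\to G$ lift a surjection $\bar\rho\colon H\to G/A$. Let $V$ be a finite subgroup of $H^1(H,A)$ with $\dim V\geq h^1(G,A)$. Then $z\rho$ is surjective for some cocycle $z$ whose class lies in $V$.
\end{lemm}

\begin{proof}
Let $b=|A/A^G|$ be the number of coboundaries. The cocycles with class in $V$ give $b|V|$ distinct lifts.

The image of any lift meets $A$ in a normal subgroup of $G$. A non-surjective lift is therefore the composite of $\bar\rho$ with a section of $G\to G/A$. If there is no section, we are done. Otherwise $G=A\rtimes G/A$, and there are $b\,p^{h^1(G/A,A)}$ sections. The projection $G\to A$ is then a cocycle which is non-zero on $A$, so its class is not inflated from $G/A$. Hence $h^1(G/A,A)<h^1(G,A)\leq\dim V$, and one of our lifts is surjective.
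\end{proof}

\begin{lemm}\label{lemm_gen}
Let $p$ be odd. Let $G$ be a finite group generated by $g_0,\dots,g_n,c_1,\dots,c_m$, with $c_j^2=1$ for all $j$. For every finite $\F_p[G]$-module $A$,
$$h^1(G,A)\leq\dim A^G+n\dim A+\sum_j\dim A^{c_j=-1}.$$
\end{lemm}

\begin{proof}
A cocycle $z$ is determined by its values on the generators, and it satisfies $z(c_j)+c_jz(c_j)=0$. The coboundaries form a space of dimension $\dim A-\dim A^G$.
\end{proof}

\subsection{Independence of cocycles}
Let $U$ be an open normal subgroup of a profinite group $H$, and put $\Delta=H/U$. If $B$ is an $\F_p[\Delta]$-module, a class $x\in H^1(H,B)$ restricts to an equivariant homomorphism $U\to B$, written $\sigma\mapsto x(\sigma)$. This homomorphism is zero exactly when $x$ lies in the subgroup $H^1(\Delta,B)$.

\begin{lemm}\label{lemm_indep}
Let $B_1,\dots,B_n$ be pairwise non-isomorphic simple $\F_p[\Delta]$-modules, with endomorphism fields $\kappa_1,\dots,\kappa_n$. Let $X_i$ be a finite $\kappa_i$-subspace of $H^1(H,B_i)$, and let $f_i\colon X_i\to B_i$ be a $\kappa_i$-linear map vanishing on $X_i\cap H^1(\Delta,B_i)$. Then there is $\sigma\in U$ such that $x(\sigma)=f_i(x)$ for all $i$ and all $x\in X_i$.
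\end{lemm}

\begin{proof}
Put $Y_i=X_i/(X_i\cap H^1(\Delta,B_i))$. Evaluation gives an equivariant homomorphism from $U$ to the semisimple module $\prod_i\Hom_{\kappa_i}(Y_i,B_i)$. Suppose that it is not onto. Then its image is killed by a non-zero $\Delta$-linear map to some $B_i$. By Schur's lemma, this map is evaluation of the $i$-th component at some non-zero $y\in Y_i$. Thus $y$ vanishes on $U$, which is impossible.
\end{proof}

\section{Arithmetic applications}\label{sec_arith}

\subsection{Notations}\label{sec_not}
We fix the following data:
\begin{itemize}
\item a finite Galois extension of number fields $L/K$ with group $\Gamma$, and decomposition groups $\Gamma_v=\Gal(L_w/K_v)$;
\item a subset $S$ of $S_p$, and a finite set $T$ of finite primes of $K$ disjoint from $S$.
\end{itemize}
We assume that \emph{every place outside $S\cup T$ has ramification index prime to $p$ in $L/K$}, and that we are in one of two cases:
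\begin{enumerate}
\item[$(a)$] $\zeta_p\notin L$, and $\zeta_p\notin L_w$ for all $w$ above $S$ (so $p$ is odd);
\item[$(b)$] $L=K$ contains $\zeta_p$, $S=\{\p\}$, and only one prime of $K(\mu_{p^\infty})$ lies above $\p$.
\end{enumerate}
Let $S_\infty$ be the set of infinite places of $K$. For a simple $\F_p[\Gamma]$-module $A$, put
$$r(A)=\dim A^\Gamma+\delta_S\dim A-\sum_{v\in T\cup S_\infty}\dim A^{\Gamma_v}.$$
Thus $r(\F_p)=r_S^T$. If $p$ is odd, $S=S_p$ and $T=\emptyset$, then $r(A)$ is the right-hand side of \eqref{star}.

\smallskip

For a tame prime $\q$ of norm $\mathrm N\q$, we have \cite[Theorem 10.2]{Koch}
$$\G_\q=\langle\tau_\q,\varphi_\q\mid\varphi_\q\tau_\q\varphi_\q^{-1}=\tau_\q^{\mathrm N\q}\rangle,$$
where $\tau_\q$ generates the inertia group. The group $C_\q=\G_\q/\ncl{\varphi_\q}$ is cyclic, generated by $\tau_\q$. Its order is the largest power of $p$ dividing $\mathrm N\q-1$.

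The letters $N$ and $M$ denote disjoint finite sets of tame primes outside $T$. The primes of $N$ split completely in $L$, and $M$ is empty unless $L=K$. For each place $v\notin T$ we define a quotient $\D_v$ of $\Gal_{K_v}$:
$$\D_v=\begin{cases}\Gal_{K_v}&\text{if }v\in S\cup M,\\ C_v&\text{if }v\in N,\\ \Gal(L_w^{\rm ur}/K_v)&\text{otherwise.}\end{cases}$$
Here $L_w^{\rm ur}$ is the maximal unramified extension of $L_w$; it is $L_w$ itself if $v$ is infinite. In all cases $\Gamma_v$ is a quotient of $\D_v$.

\subsection{Classical results}
Let $A$ be a finite $\F_p[\Gal_K]$-module. A \emph{Selmer structure} $\LL$ on $A$ is a family of subspaces $\LL_v\subset H^1(K_v,A)$, equal to the unramified subspace $H^1_{\rm ur}$ for almost all $v$. Let $\LL_v^\perp\subset H^1(K_v,A^*)$ be the annihilator of $\LL_v$ under the local pairing $\langle\ ,\ \rangle_v$. For finite $v\nmid p$, the annihilator of $H^1_{\rm ur}(K_v,A)$ is $H^1_{\rm ur}(K_v,A^*)$. The Selmer group $V_\LL\subset H^1(K,A)$ and the dual Selmer group $W_\LL\subset H^1(K,A^*)$ are the finite groups cut out by the $\LL_v$ and by the $\LL_v^\perp$ respectively.

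\begin{theo}[Poitou--Tate, Greenberg--Wiles]\label{theo_PT}\
\begin{enumerate}
\item[$(i)$] $\dim V_\LL-\dim W_\LL=h^0(K,A)-h^0(K,A^*)+\sum_v\big(\dim\LL_v-h^0(K_v,A)\big)$.
\item[$(ii)$] Suppose that $\LL_v\subset\LL'_v$ for all $v$. Then the image of $V_{\LL'}$ in $\bigoplus_v\LL'_v/\LL_v$ is the annihilator of $W_\LL$ under $\sum_v\langle\ ,\ \rangle_v$.
\item[$(iii)$] Let $\Sigma\supset S_p\cup S_\infty$ be a finite set outside which $A$ is unramified, and let $\Gal_{K,\Sigma}$ be the Galois group of the maximal extension unramified outside $\Sigma$. The subgroups of $H^2(\Gal_{K,\Sigma},A)$ and $H^1(\Gal_{K,\Sigma},A^*)$ of classes trivial at all places of $\Sigma$ are dual to each other.
\end{enumerate}
\end{theo}

\begin{proof}
See \cite[(8.7.9), (8.6.10) and (8.6.7)]{NSW}; for the form $(ii)$, see also \cite[Theorem 2.3.4]{MR}.
\end{proof}

From now on $A$ is a simple $\F_p[\Gamma]$-module, and we use the Selmer structure
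$$\LL_v=H^1(\D_v,A)\quad\text{for }v\notin T,\qquad\LL_v=0\quad\text{for }v\in T.$$
For finite $v\notin S\cup T\cup N\cup M$, the inertia subgroup of $\D_v$ has order prime to $p$, so $\LL_v=H^1_{\rm ur}(K_v,A)$. For infinite $v$ we have $\LL_v=0$. We denote the two Selmer groups by $V_{N,M}(A)$ and $W_{N,M}(A)$, and omit $M$ when it is empty.

\begin{coro}\label{coro_euler}
We have $\dim V_{N,M}(A)-\dim W_{N,M}(A)=r(A)+|M|$.
\end{coro}

\begin{proof}
We compute the local terms in Theorem~\ref{theo_PT}$(i)$. The unramified conditions contribute $0$. So do the primes of $N$, since $\dim\Hom(C_\q,A)=\dim A$. A prime of $M$ contributes $2-1=1$. A place $v\in T\cup S_\infty$ contributes $-\dim A^{\Gamma_v}$. By the local Euler characteristic formula, a prime $v\in S$ contributes $[K_v:\Q_p]\dim A+h^0(K_v,A^*)$.

In case $(a)$, the terms $h^0(K,A^*)$ and $h^0(K_v,A^*)$ for $v\in S$ vanish, because $\Gal_L$ and $\Gal_{L_w}$ act on $A^*$ through a non-trivial scalar character. In case $(b)$, both $h^0(K,A^*)$ and $h^0(K_\p,A^*)$ equal $1$, and they cancel.
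\end{proof}

\subsection{Admissible liftings}

\begin{defi}
Let $G\to\Gamma$ be a surjection of profinite groups with pro-$p$ kernel $P$. Suppose given, for each $v\in T$, a lift $\rho_v\colon\Gal_{K_v}\to G$ of the natural map $\Gal_{K_v}\to\Gamma$. A lift $\Gal_{K_v}\to G$ of the natural map is \emph{admissible} if
\begin{enumerate}
\item[$-$] it factors through $\D_v$, when $v\notin T$;
\item[$-$] it is conjugate to $\rho_v$ by an element of $P$, when $v\in T$.
\end{enumerate}
A lift $\Gal_K\to G$ of $\Gal_K\to\Gamma$ is \emph{admissible} if it is admissible at every place.
\end{defi}

A quotient of $G$ by a subgroup of $P$ is always equipped with the images of the $\rho_v$.

\begin{prop}\label{prop_lift}
Let $A$ be a normal subgroup of $G$ which is central in $P$ and is a simple $\F_p[\Gamma]$-module. Let $\bar\rho\colon\Gal_K\to G/A$ be admissible. Assume that:
\begin{enumerate}
\item[$(i)$] $W_{N,M}(A)=0$;
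\item[$(ii)$] for each $\q\in N\cup M$, the map $\D_\q\to G/A$ induced by $\bar\rho$ lifts to $G$.
\end{enumerate}
Then $\bar\rho$ has an admissible lift $\rho\colon\Gal_K\to G$. Moreover $z\rho$ is admissible for every cocycle $z$ with class in $V_{N,M}(A)$.
\end{prop}

\begin{proof}
A local cocycle with class in $\LL_v$ factors through $\D_v$ if $v\notin T$, and is a coboundary if $v\in T$. Twisting by it thus preserves admissibility at $v$. This proves the last assertion.

We next find an admissible local lift $\lambda_v$ of $\bar\rho$ at each place $v$.
\begin{enumerate}
\item[$-$] For $v\in N\cup M$, use $(ii)$.
\item[$-$] For $v\in T$, take a suitable $P$-conjugate of $\rho_v$.
\item[$-$] For $v\notin S\cup T\cup N\cup M$, a Sylow $p$-subgroup of $\D_v$ is $\Z_p$ or trivial, so $H^2(\D_v,A)=0$.
\item[$-$] For $v\in S$ in case $(a)$, the group $H^2(K_v,A)$ is dual to $H^0(K_v,A^*)=0$.
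\item[$-$] For $v=\p$ in case $(b)$, view the global obstruction in $H^2(K,\F_p)\simeq{\rm Br}(K)[p]$. It is trivial at all the other places, hence at $\p$ by reciprocity.
\end{enumerate}

Let $\Sigma$ consist of $S_p\cup S_\infty\cup T\cup N\cup M$ and the primes ramified in $L$. Then $\bar\rho$ factors through $\Gal_{K,\Sigma}$, and its obstruction in $H^2(\Gal_{K,\Sigma},A)$ is locally trivial. A class of $H^1(\Gal_{K,\Sigma},A^*)$ which is trivial at $\Sigma$ lies in $W_{N,M}(A)=0$. By Theorem~\ref{theo_PT}$(iii)$, there is therefore a lift $\rho'\colon\Gal_{K,\Sigma}\to G$.

For $v\in\Sigma$, write $\lambda_v=z_v\rho'$ on $\Gal_{K_v}$, with $z_v$ a cocycle. By Theorem~\ref{theo_PT}$(ii)$ and assumption $(i)$, the map
$$H^1(\Gal_{K,\Sigma},A)\longrightarrow\bigoplus_{v\in\Sigma}H^1(K_v,A)/\LL_v$$
is onto. Choose a cocycle $z$ mapping to $(z_v)_v$. Then $\rho=z\rho'$ differs from $\lambda_v$ by a class of $\LL_v$ for each $v\in\Sigma$, and is unramified outside $\Sigma$. It is admissible.
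\end{proof}

\subsection{Proof of Theorem~\ref{theoA}}
In this subsection $L=K$ and $A=\F_p$, and the maps $\rho_v$ for $v\in T$ are trivial. We assume that $r=r_S^T\geq2$. In particular $S\neq\emptyset$, so the cases $(a)$ and $(b)$ of Theorem~\ref{theoA} are those of \S\ref{sec_not}. The group
$$\Pi_{N,M}=G^T_{S\cup N\cup M}\big/\ncl{\varphi_\q,\ \q\in N}$$
is the largest admissible pro-$p$ quotient of $\Gal_K$, and $H^1(\Pi_{N,M},\F_p)=V_{N,M}$. By Corollary~\ref{coro_euler}, we have $\dim W_\emptyset=t_S^T$.

\begin{prop}\label{prop_one}
Let $k\geq1$ and suppose that $W_N\neq0$. Among the $k$-tame primes $\q$, a set of relative density at least $(1-1/p)^2$ satisfies
$$\dim W_{N\cup\{\q\}}=\dim W_N-1.$$
\end{prop}

\begin{proof}
Put $E=K(\mu_{p^k})$ and $\Delta=\Gal(E/K)$. Let $\xi\in W_N$ be non-zero. We claim that $\xi$ is non-zero on $\Gal_E$. In case $(a)$, some element of the abelian group $\Delta$ acts on $\mu_p$ by a scalar different from $1$, so $H^1(\Delta,\mu_p)=0$. In case $(b)$, the character $\xi$ is trivial on $\Gal_{K_\p}$, which maps onto $\Delta$. The claim follows in both cases.

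Since $\dim V_N=r+\dim W_N\geq3$ and $d_p\Delta\leq2$, some $\chi\in V_N$ is also non-zero on $\Gal_E$. The elements of $\Gal_E$ on which neither $\xi$ nor $\chi$ vanishes form a set of measure at least $(1-1/p)^2$, stable under conjugation by $\Gal_K$. By the Chebotarev theorem, it suffices to treat a prime $\q\notin S_p\cup T\cup N$ whose Frobenius lies in this set.

Let $x\in V_{N\cup\{\q\}}$. Then $\langle x,\xi\rangle_v=0$ for $v\neq\q$, and so $\langle x,\xi\rangle_\q=0$ by reciprocity. As $\xi$ spans $H^1_{\rm ur}(K_\q,\mu_p)$, the character $x$ is unramified at $\q$. Consequently
$$V_{N\cup\{\q\}}=\{x\in V_N:\ x(\varphi_\q)=0\}.$$
This is a hyperplane of $V_N$, because $\chi(\varphi_\q)\neq0$. We conclude by Corollary~\ref{coro_euler}.
\end{proof}

Applying this proposition $t_S^T$ times, we obtain a set $N$ of $t_S^T$ primes, all $k$-tame, with $W_N=0$. The group $\Pi_N=\Pi_{N,\emptyset}$ then has generator rank $r$. We call $M$ \emph{primitive} if the Frobenius elements of its primes are linearly independent in $\Pi_N/\Frat(\Pi_N)$. Since $[K(\zeta_p):K]$ is prime to $p$, the Chebotarev theorem gives primitive sets of tame primes of every size $s\leq r$. Theorem~\ref{theoA} now follows from the next statement, as $p^k$ divides $|C_\q|$ for $\q\in N$.

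\begin{theo}[Theorem~\ref{theoA}]\label{theo_pres}
Suppose that $W_N=0$ and that $M$ is primitive. Put
$$\G=F_{r-|M|}\amalg\coprod_{\q\in M}\G_\q .$$
There is a surjection $\psi\colon\G\to\Pi_{N,M}$ extending the natural maps on the factors $\G_\q$. If $w_\q\in\G$ is a preimage of $\tau_\q$ for each $\q\in N$, then
$$\ker\psi=\ncl{w_\q^{|C_\q|},\ \q\in N}.$$
\end{theo}

\begin{proof}
The group $\Pi_N$ is the quotient of $\Pi_{N,M}$ by $\ncl{\tau_\q,\ \q\in M}$. Send a basis of $F_{r-|M|}$ to elements whose images, together with the $\varphi_\q$ for $\q\in M$, generate $\Pi_N$. The resulting map $\psi$ is onto modulo the Frattini subgroup, hence onto.

Since $W_{N,M}\subset W_N=0$, Corollary~\ref{coro_euler} gives $d_p\Pi_{N,M}=r+|M|=d_p\G$. Thus $R=\ker\psi$ is contained in $\Frat(\G)$. It contains $R'=\ncl{w_\q^{|C_\q|},\ \q\in N}$.

Suppose that $R'\neq R$. As $\G$ is pro-$p$, it has a closed normal subgroup $R''$ with $R'\subset R''\subset R$ and $[R:R'']=p$. Put $G=\G/R''$ and $A=R/R''$. We apply Proposition~\ref{prop_lift} to the natural map $\Gal_K\to\Pi_{N,M}=G/A$. For $\q\in M$, a local lift is given by $\G_\q\to\G\to G$. For $\q\in N$, it is given by $\tau_\q\mapsto w_\q$, which defines a map $C_\q\to G$ because $R'\subset R''$.

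We obtain an admissible lift $\Gal_K\to G$. It factors through $\Pi_{N,M}$, so $G\to G/A$ has a section. This is impossible, since $1\neq A\subset\Frat(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coroB}]
If $r_2=0$, use the cyclotomic $\Z_p$-extension. Otherwise take $S=S_p$ and $T=\emptyset$, so that $r=r_2+1\geq 2$. By Kummer theory, $W_\emptyset$ consists of classes in $K^\times/K^{\times p}$ all of whose valuations are divisible by $p$. Since $\zeta_p\notin K$, the group of all such classes has dimension $r_1+r_2-1+d_p\Cl_K$. This bounds $t$, and we apply Theorem~\ref{theoA} with $s=0$.
\end{proof}

The consequences of the coproduct decomposition drawn in~\cite{HLM} persist at finite level. Let $\U_n$ denote the group of upper unitriangular $n\times n$ matrices.

\begin{coro}\label{coro_massey}
Keep the hypotheses of Theorem~\ref{theoA}, with $p$ odd, and let $N$ be the set of $k$-tame primes constructed above.
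\begin{enumerate}
\item[$(i)$] For primitive $M$, the group $\Pi_{N,M}$ has the strong Massey vanishing property in every length $3\leq n<p^k$. That is, any characters $\chi_1,\dots,\chi_n$ with $\chi_i\cup\chi_{i+1}=0$ for all $i$ form the superdiagonal of a homomorphism $\Pi_{N,M}\to\U_{n+1}(\F_p)$.
\item[$(ii)$] There is a set $M$ of $r-1$ tame primes such that $G^T_{S\cup N\cup M}$ maps onto every finite $p$-group of exponent dividing $p^k$ that is generated by elements $a_1,\dots,a_r,b_1,\dots,b_{r-1}$ with $[a_i,b_i]=1$ for $i<r$.
\end{enumerate}
\end{coro}

\begin{proof}
$(i)$ The coproduct $\G$ has the strong Massey vanishing property in all lengths \cite[\S1.4]{HLM}. For $n<p^k$, the exponent of $\U_{n+1}(\F_p)$ divides $p^k$. By Theorem~\ref{theo_pres}, every homomorphism from $\G$ to this group factors through $\Pi_{N,M}$.

$(ii)$ The extension $K(\mu_{p^k})/K$ is cyclic, so the image of $\Gal_{K(\mu_{p^k})}$ in $\Pi_N/\Frat(\Pi_N)$ has index at most $p$. Hence there is a primitive set $M=\{\q_1,\dots,\q_{r-1}\}$ of $k$-tame primes. Send $\varphi_{\q_i}$ to $a_i$, $\tau_{\q_i}$ to $b_i$, and the generator of $F_1$ to $a_r$.
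\end{proof}

\begin{exem}
Let $K=\Q(\zeta_8)$, $p=13$, $S=S_p$ and $T=\emptyset$. The class number is $1$, and $\varepsilon=1+\sqrt2$ is a fundamental unit. From $\varepsilon^7=239+169\sqrt2$ we get $\varepsilon^{14}\equiv-1\pmod{13^2}$. So $\varepsilon$ is a $13$-th power at the $13$-adic places, and it spans $W_\emptyset$. Thus $t=1$, and $K$ is not $13$-rational.

Let $\ell\equiv1\pmod{8\cdot13^k}$ be a prime, let $\q$ be a prime of $K$ above $\ell$, and let $(\pi)$ be the prime of $\Z[i]$ below $\q$. Assume that $\varepsilon$ is not a $13$-th power modulo $\q$, and that $\pi^{12}\not\equiv1\pmod{13^2}$. By class field theory for $\Q(i)$, the second condition gives $\chi\in V_\emptyset$ with $\chi(\varphi_\q)\neq0$. Therefore $W_{\{\q\}}=0$. Every finite $13$-group with three generators and exponent dividing $13^k$ is the Galois group of an extension of $K$ unramified outside $13$ and $\q$.
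\end{exem}

\begin{exem}\label{ex37}
Let $p=37$, $K=\Q(\zeta_{37})$, $S=S_p$ and $T=\emptyset$. We are in case $(b)$, with $r=19$ and $t=d_p\Cl_K=1$. So every finite $37$-group with $19$ generators occurs over $K$ with at most one tame ramified prime.

This is optimal, and the tame prime has to vary. Indeed, suppose that one finite set $\Sigma$ served for all these groups. By compactness, $G_\Sigma$ would map onto $F_{19}$. A free pro-$p$ extension is unramified outside $p$, so $G_{S_p}$ would map onto $F_{19}$. But McCallum~\cite{McCallum} showed that, for irregular $p$, Greenberg's generalized conjecture for $\Q(\zeta_p)$ excludes a free quotient of $G_{S_p}$ of rank $r_2+1$, and this conjecture holds for $p=37$ \cite{MS}.
\end{exem}

\subsection{Proof of Theorem~\ref{theoC}}
We return to a general extension $L/K$, in case $(a)$ and with $M=\emptyset$. Put $\Gamma_\infty=\Gal(L(\mu_{p^\infty})/K)$. We assume that
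\begin{equation}\label{hypH}\tag{H}
h^1(\Gamma_\infty,A)\leq r(A)\quad\text{for every simple $\F_p[\Gamma]$-module }A.
\end{equation}
The kernel of $\Gamma_\infty\to\Gamma$ is central and procyclic. By inflation and restriction,
\begin{equation}\label{eq_infl}
h^1(\Gamma_\infty,A)=h^1(\Gamma,A)\ \text{ if }A\neq\F_p,\qquad h^1(\Gamma_\infty,\F_p)\leq d_p\Gamma+1 .
\end{equation}

\subsubsection{Split primes}
Fix $k\geq1$, and put $E=L(\mu_{p^k})$ and $\Delta=\Gal(E/K)$. Let $A$ run over the simple $\F_p[\Gamma]$-modules, up to isomorphism. The finite field $\kappa_A=\End_\Gamma(A)$ acts on $A^*$ by transposition, and is also the endomorphism field of $A^*$. All the Selmer groups attached to $A$ below are $\kappa_A$-vector spaces.

Since $\zeta_p\notin L$, the central subgroup $\Gal(E/L)$ of $\Delta$ contains an element that acts trivially on every $A$, and by a scalar different from $1$ on every $A^*$. It follows that
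\begin{equation}\label{eq_indep}
H^1(\Delta,A^*)=0,\quad\text{and the $\Delta$-modules $A$, $A^*$ are pairwise non-isomorphic.}
\end{equation}
So Lemma~\ref{lemm_indep} applies to all these modules at once. The Chebotarev theorem turns the element $\sigma\in\Gal_E$ that it provides into the Frobenius $\varphi_\q$ of infinitely many primes $\q$ split in $E$, for a suitable choice of decomposition group.

Fix an isomorphism of groups $\mu_p\simeq\F_p$, and let $(\ ,\ )\colon A\times A^*\to\F_p$ be the resulting pairing. Let $\q$ be a tame prime split in $E$. The modules $A$ and $A^*$ are trivial at $\q$, and the cup product is a non-degenerate alternating form on the plane $H^1(K_\q,\F_p)$. After replacing $\tau_\q$ by a suitable power, we may thus assume that, for all $A$,
\begin{equation}\label{eq_pair}
\langle x,\xi\rangle_\q=\big(x(\tau_\q),\xi(\varphi_\q)\big)-\big(x(\varphi_\q),\xi(\tau_\q)\big).
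\end{equation}
The unramified condition at $\q$ is $x(\tau_\q)=0$. Adding $\q$ to $N$ replaces it by $x(\varphi_\q)=0$.

\subsubsection{Two auxiliary primes}

\begin{prop}\label{prop_two}
Assume \eqref{hypH}. Given $N$, there are two primes $\q,\q'$, split in $E$ and outside any given finite set, such that for every simple $\F_p[\Gamma]$-module $A$,
$$\dim W_{N\cup\{\q,\q'\}}(A)=\max\big(0,\ \dim W_N(A)-\dim A\big).$$
\end{prop}

\begin{proof}
All choices are made for all $A$ simultaneously. We mostly drop $A$ from the notation, and linear means $\kappa_A$-linear. All the primes chosen are distinct, split in $E$, and lie outside $S_p\cup T\cup N$ and the given finite set. Put
$$V=V_N(A),\quad W=W_N(A),\quad V^0=V\cap H^1(\Delta,A),\quad e=\min(\dim W,\dim A).$$
A prime written as a superscript on $V$ or $W$ means that the local condition at this prime is removed.

By Corollary~\ref{coro_euler} and \eqref{hypH},
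$$\dim V/V^0\geq r(A)+\dim W-h^1(\Gamma_\infty,A)\geq e .$$
As $e$ is a multiple of $\dim\kappa_A$, we can choose linear maps $\nu\colon V\to A$ and $\omega\colon W\to A^*$, both of rank $e$, with $\nu(V^0)=0$.

\smallskip
\emph{Step 1: the candidates for $\q$.} Consider the finite set $\Theta=\prod_A\End_{\kappa_A}(A)$. Using Lemma~\ref{lemm_indep} and \eqref{eq_indep}, choose for each $\theta\in\Theta$ a prime $\q_\theta$ such that
$$x(\varphi_{\q_\theta})=0\quad(x\in V),\qquad\xi(\varphi_{\q_\theta})=\omega(\xi)\quad(\xi\in W).$$
We apply Theorem~\ref{theo_PT}$(ii)$ to $A$ and to $A^*$, using \eqref{eq_pair}. It shows that evaluation at $\tau_{\q_\theta}$ gives isomorphisms
\begin{equation}\label{eq_relax}
V^{\q_\theta}/V\simeq\omega(W)^\perp\subset A,\qquad W^{\q_\theta}/W\simeq A^* .
\end{equation}
In particular $\dim V^{\q_\theta}/V=\dim A-e$, which is the codimension of $\nu(V)$ in $A$. Hence $\nu$ extends to a \emph{surjective} linear map $g_\theta\colon V^{\q_\theta}\to A$.

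\smallskip
\emph{Step 2: the prime $\q'$.} Put $\widetilde V=\sum_\theta V^{\q_\theta}$ and $\widetilde W=\sum_\theta W^{\q_\theta}$. Looking at the ramification at the primes $\q_\theta$, we see that
$$\widetilde V/V=\bigoplus_\theta V^{\q_\theta}/V\quad\text{and}\quad\widetilde V\cap H^1(\Delta,A)=V^0.$$
Define $f\colon\widetilde V\to A$ by
$$f(x)=g_\theta(x)+\theta_A\big(x(\varphi_{\q_\theta})\big)\qquad\text{for }x\in V^{\q_\theta}.$$
These formulas all restrict to $\nu$ on $V$. So $f$ is a well-defined linear map, and it vanishes on $V^0$. By Lemma~\ref{lemm_indep} and \eqref{eq_indep}, there is a prime $\q'$ with
$$x(\varphi_{\q'})=f(x)\quad(x\in\widetilde V),\qquad\xi(\varphi_{\q'})=\sum_\theta\xi(\tau_{\q_\theta})\quad(\xi\in\widetilde W).$$

\smallskip
\emph{Step 3: the prime $\q$.} Every $\xi\in W$ vanishes at $\varphi_{\q'}$. By Theorem~\ref{theo_PT}$(ii)$, evaluation at $\tau_{\q'}$ therefore maps $V^{\q'}$ onto $A$. Choose a linear section $a\mapsto x_a$, so that $x_a\in V^{\q'}$ and $x_a(\tau_{\q'})=a$. We have no control over the endomorphisms
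$$\theta_A\colon a\mapsto x_a(\varphi_{\q'}),$$
but together they form an element $\theta$ of $\Theta$. For this element, set $\q=\q_\theta$.

We claim that $x_a(\varphi_\q)=a$. Let $\xi\in W^\q$. The local pairings of $x_a$ and $\xi$ vanish away from $\q$ and $\q'$. Also $x_a(\tau_\q)=0$, $\xi(\tau_{\q'})=0$ and $\xi(\varphi_{\q'})=\xi(\tau_\q)$. So reciprocity and \eqref{eq_pair} give
$$0=\langle x_a,\xi\rangle_{\q'}+\langle x_a,\xi\rangle_\q=\big(a-x_a(\varphi_\q),\ \xi(\tau_\q)\big).$$
By \eqref{eq_relax}, $\xi(\tau_\q)$ runs over all of $A^*$. The claim follows.

\smallskip
\emph{Step 4: the new Selmer group.} Each element of $V^{\q,\q'}$ is uniquely of the form $x+x_a$, with $x\in V^\q$ and $a\in A$. It lies in $V_{N\cup\{\q,\q'\}}(A)$ if and only if it vanishes at $\varphi_\q$ and at $\varphi_{\q'}$, that is,
$$x(\varphi_\q)+a=0\quad\text{and}\quad g_\theta(x)+\theta_A\big(x(\varphi_\q)\big)+\theta_A(a)=0 .$$
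These equations are equivalent to $a=-x(\varphi_\q)$ and $g_\theta(x)=0$. Since $g_\theta$ is onto,
$$\dim V_{N\cup\{\q,\q'\}}(A)=\dim V^\q-\dim A=\dim V-e.$$
By Corollary~\ref{coro_euler}, the dimension of the dual Selmer group also drops by $e$.
\end{proof}

\subsubsection{Solving the embedding problems}
Define
$$t=\max_A\left\lceil\frac{\dim W_\emptyset(A)}{\dim A}\right\rceil .$$
This integer depends only on $L/K$, $p$, $S$ and $T$.

\begin{theo}\label{theo_main}
Let $L/K$, $S$ and $T$ be as in \S\ref{sec_not}, case $(a)$, and assume \eqref{hypH}. For every $k\geq1$ there is a set $N$ of $2t$ primes, split in $L(\mu_{p^k})$ and outside any given finite set, with the following property.

Let $G\to\Gamma$ be a surjection of finite groups whose kernel $P$ has exponent dividing $p^k$, and let local lifts $\rho_v$ be given for $v\in T$. If
$$h^1(G,A)\leq r(A)\quad\text{for every simple $\F_p[\Gamma]$-module }A,$$
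then there is a surjective admissible lift $\rho\colon\Gal_K\to G$. The field that it cuts out is unramified over $L$ outside the primes above $S\cup T\cup N$.

When $T=\emptyset$, these inequalities are also necessary for the existence of a surjective admissible lift.
\end{theo}

\begin{proof}
Applying Proposition~\ref{prop_two} $t$ times gives a set $N$ with $W_N(A)=0$ for all $A$. By Corollary~\ref{coro_euler}, $\dim V_N(A)=r(A)$.

We argue by induction on $|P|$. If $P=1$, the natural map $\Gal_K\to\Gamma$ is admissible. Otherwise, let $A\subset P$ be a minimal normal subgroup of $G$. It meets the center of $P$ non-trivially, so it is central in $P$ and is a simple $\F_p[\Gamma]$-module. By inflation, $G/A$ satisfies the same inequalities as $G$. So there is a surjective admissible lift $\bar\rho\colon\Gal_K\to G/A$.

Let $\q\in N$. As $\q$ splits in $L$, the element $\bar\rho(\tau_\q)$ lies in $P/A$. Any preimage of it in $P$ has order dividing $p^k$, and $p^k$ divides $|C_\q|$. Hence $C_\q\to G/A$ lifts to $G$. Proposition~\ref{prop_lift} now gives an admissible lift of $\bar\rho$, whose twists by $V_N(A)$ are all admissible. Since $\dim V_N(A)=r(A)\geq h^1(G,A)$, one of these twists is surjective, by Lemma~\ref{lemm_surj}.

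Finally, suppose that $T=\emptyset$ and that $\rho$ is surjective and admissible. Inflation along $\rho$ embeds $H^1(G,A)$ in $V_N(A)$ for every $A$, so $h^1(G,A)\leq r(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoC}]
Take $S=S_p$ and $T=\emptyset$. Conditions $(i)$ and $(ii)$ put us in case $(a)$ of \S\ref{sec_not}, and \eqref{star} reads $h^1(G,A)\leq r(A)$. If some $G$ satisfies \eqref{star}, then so does $\Gamma$. Together with $(iii)$ and \eqref{eq_infl}, this gives \eqref{hypH}, and Theorem~\ref{theo_main} applies. The last assertion of Theorem~\ref{theoC} is Lemma~\ref{lemm_gen}.

It remains to bound $t$. Since $H^0(L,A^*)=0$, restriction embeds $W_\emptyset(A)$ in
$$H^1(L,A^*)\simeq(L^\times/L^{\times p})^{\dim A}.$$
The classes of $W_\emptyset(A)$ are trivial at $p$ and unramified at the other finite primes. So all the valuations of each of their components are divisible by $p$. The classes in $L^\times/L^{\times p}$ with this property form a space of dimension at most $[L:\Q]+d_p\Cl_L$, and this bounds $t$.
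\end{proof}

\subsection{Frattini covers over $\Q$}

\begin{coro}\label{coro_frat}
Let $L/\Q$ be a Galois extension whose group $\Gamma$ is generated by a complex conjugation $c$ and one other element. Let $p$ satisfy conditions $(i)$ and $(ii)$ of Theorem~\ref{theoC}, and suppose that $\Gamma$ has no quotient of order $p$. Then every finite $p$-Frattini cover of $\Gamma$ is realized by a Galois extension of $\Q$ containing $L$, in which at most
$$1+2\big([L:\Q]+d_p\Cl_L\big)$$
primes ramify besides those ramified in $L$.
\end{coro}

\begin{proof}
Let $G\to\Gamma$ be such a cover, and write $\Gamma=\langle c,g\rangle$. As $p$ is odd, $c$ has a lift of order at most $2$ in $G$. Since the kernel lies in $\Frat(G)$, this lift and any lift of $g$ generate $G$. Apply Theorem~\ref{theoC} with $(r_1,r_2)=(1,0)$.
\end{proof}

\begin{rema}
Suppose that $\Gamma$ is a non-abelian simple group and that $L$ is not real. Then both conditions on $\Gamma$ hold, because every non-trivial element of a finite simple group belongs to a generating pair~\cite{GK}.
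\end{rema}

\begin{proof}[Proof of Corollary~\ref{coroD}]
By~\cite{Kedlaya}, there is a monic irreducible polynomial of degree $n$ over $\Z$, with exactly $n-2$ real roots, whose discriminant is squarefree and prime to $p$. Let $L$ be its splitting field. Each non-trivial inertia group at a finite prime is generated by a transposition. These groups generate the transitive group $\Gal(L/\Q)$, which is therefore $S_n$.

Complex conjugation is a transposition, and it generates $S_n$ together with a suitable $n$-cycle. The prime $p$ is odd and unramified in $L$, the ramification indices are at most $2$, and $S_n$ has no quotient of order $p$. So Corollary~\ref{coro_frat} applies.
\end{proof}

\end{document}
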